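\documentclass[5p,sort&compress]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\nb}{\bar n}

\journal{ }

\begin{document}

\begin{frontmatter}

\title{On the impossibility of a Higgs mechanism with finitely many particles for bosons of spin $S\ge 2$ and the sum rule for Newton's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the basis of Lorentz invariance, locality and the absence of ghosts in a flat 4-dimensional space-time, it is shown that no finite set of particles can do for a massive tensor boson what the Higgs boson does for the intermediate vector bosons. If a massive boson $h$ of spin $S\ge2$ has a nonzero vertex $hhX$ with any particle $X$, for example with the graviton, then some elastic tree amplitude grows with the energy at least as $E^{4S-2}$. The massive particles of the theory may have arbitrary masses and spins, the vertices may contain any finite number of derivatives, and parity need not be conserved. For $S=2$ the bound $E^6$ is optimal and was previously established for a single massive tensor boson. For $S\ge3$ it gives the exponent of the conjectured cutoff $\Lambda_{2S-1}$. For $S=2$ any growth slower than $E^6$ already requires an infinite tower of tensor bosons and a sum rule of the Kaluza--Klein type, which expresses Newton's constant through their masses and charges. The derivation is entirely analytic.
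\end{abstract}

\end{frontmatter}

\section{Introduction}

The difficulty with a dimensional coupling constant, such as the Fermi constant $G_F$ or Newton's constant $G_N$, shows itself already in tree amplitudes, which grow with the energy $E$ until they violate unitarity. For the weak interaction this growth is removed by finitely many new particles, the intermediate bosons and the Higgs boson. The requirement of bounded tree amplitudes, which is the usual on-shell criterion of renormalizability, in fact leads to spontaneously broken gauge theories \cite{CLT}.

Pashitskii and Pentegov \cite{PP} proposed to treat gravitation in the same way. In their scheme a tensor boson of spin $S=2$ receives a mass $M_T$ from the vacuum average of a scalar field, and $G_N=e_g^2/M_T^2$ with a dimensionless charge $e_g$ (we put $\hbar=c=1$). They concluded that a renormalizable theory of gravity is feasible in a flat 4D space-time without extra dimensions, but did not examine the scattering amplitudes.

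For one massive tensor boson these amplitudes are well understood. A generic mass term gives the growth $E^{10}$, which can be lowered to $E^6$ \cite{AGS,dRGT,HR}, but no further \cite{Schwartz,BH1,BH2}. Bonifacio, Hinterbichler and Rosen \cite{BHR} showed that a massless graviton and any finite number of scalars and vectors do not help, and a similar result holds in the Regge limit \cite{KPQ}. These theorems leave open the addition of further massive particles of spin two or higher.

Several tensor bosons were admitted in \cite{BH3}, where an infinite tower was shown to be necessary by means of sum rules like those of Kaluza--Klein theory \cite{Chivukula}. The same sum rules have recently been used to bound the masses of scalars \cite{MV,BBH}. Their derivation, reviewed in \cite{BBH}, assumes that the growth is reduced all the way to $E^2$, that the exchanged particles have spin at most two, and that the cubic vertices conserve parity and have at most two derivatives. For a gravitating particle of spin $S>2$ the highest possible cutoff has been conjectured to be $\Lambda_{2S-1}=(m^{2S-2}M_P)^{1/(2S-1)}$, which corresponds to the growth $E^{4S-2}$ (see Eq.~(1.5) of \cite{BH2} and the reference given there). Its electromagnetic counterpart was obtained by Porrati and Rahman \cite{PR}.

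In this paper the restrictions on the vertices and on the spins of the massive particles are removed, and all integer $S\ge2$ are treated together. Under the general conditions (A)--(C) of Section~\ref{Sec2}, we prove the following statement.

\medskip
\noindent\textbf{Theorem.} \emph{Let $h$ be a boson of mass $m>0$ and spin $S\ge2$. Suppose that either}

(I) \emph{some on-shell vertex $hhX$ is nonzero and all elastic tree amplitudes are $o(E^{4S-2})$, or}

(II) \emph{some on-shell cubic vertex containing $h$ is nonzero and all elastic tree amplitudes are $o(E^{4S-3})$.}

\noindent\emph{Then $S=2$, no boson of higher spin has a nonzero cubic vertex, and there is an infinite sequence of spin-2 bosons $h_0=h,h_1,h_2,\dots$ with $m_{j+1}^2\ge\frac43m_j^2$. The vertex $hhX$ with each spin-2 particle $X$ is fixed by one real constant $g_{hX}$. These constants are not all zero and satisfy}
\begin{equation}\label{sumrule}
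\sum_X\left(3M_X^2-4m^2\right)g_{hX}^2=0 .
\end{equation}

In particular, with a finite spectrum a nonzero vertex $hhX$ forces the growth $E^{4S-2}$. Such a vertex is always present in a theory with a massless graviton, by the equivalence principle \cite{Weinberg64}. It is also present in the scheme of \cite{PP}, where the term $\varphi^2h_{\mu\nu}h^{\mu\nu}$ that produces the mass couples two tensor bosons to the scalar. We note that our hypothesis concerns all elastic processes, as is appropriate for the cutoff of a theory, whereas \cite{BHR,BH3} use only $hh\to hh$.

The tools of the proof are known. They are the superconvergence relations \cite{AFRF}, their interpretation as matrix identities due to Weinberg \cite{Weinberg69}, and a complex shift of momenta of the kind introduced in \cite{BCFW}. Our first relation is the commutativity of coincident shock waves, studied for gravitons in \cite{KKSZ}. We apply it to the whole spectrum at once, which makes a classification of vertices unnecessary, and then use two further relations to control the contact terms.

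\section{\label{Sec2}Light-front vertices and the asymptotic form of elastic amplitudes in a flat 4D space-time}

We consider Lorentz-invariant theories with the following properties.

(A) Each three- or four-point vertex has finitely many derivatives. A four-point tree amplitude is thus a polynomial in the momenta, linear in each wave function, divided by simple pole factors in $s$, $t$ and $u$. Near a pole it has the form $\sum A_3A_3/(M^2-s)$, with the sum over physical states. Amplitudes with massless particles are gauge invariant.

(B) All states have positive norm and $M^2\ge0$, and the interaction is Hermitian.

(C) The spins are bounded, and massless particles have spin at most two. Each pair of particles has nonzero cubic vertices with only finitely many third particles.

Condition (C) allows some infinite spectra, such as that of a compactification on a torus. Bosons are described by real fields. We say that an amplitude $A$ is $o(E^\gamma)$ if $E^{-\gamma}A\to0$ for all polarizations, uniformly for scattering angles in compact subsets of $(0,\pi)$. Otherwise it grows at least as $E^\gamma$. An elastic process is one that preserves the species, though not necessarily the helicities.

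In Sections~\ref{Sec2}--\ref{Sec4} we fix an integer $S\ge2$ and assume that \emph{no boson of spin above $S$ has a nonzero cubic vertex and all elastic amplitudes are $o(E^{4S-2})$}.

Let $n$ and $\nb$ be real null vectors with $n\cdot\nb=1$. We write $p=p^+\nb+p^-n+\bp$, so that $p^2=2p^+p^--\bp^2$. Products of boldface transverse vectors are Euclidean. The null rotation about $n$ with parameter $\mathbf b$ fixes $n$, sends $\bp$ to $\bp+p^+\mathbf b$, and sends a transverse vector $\mathbf e$ to $\mathbf e+(\mathbf e\cdot\mathbf b)n$.

The light-front helicity states $|a,\lambda\rangle$ of a particle $a$ \cite{Soper} are obtained from the helicity states with $\bp=0$ by these null rotations and by boosts in the $(n,\nb)$ plane. They are orthonormal for real momenta. Their wave functions, taken in the light-cone gauge for massless particles, are polynomials in $\bp$ and, for bosons, Laurent polynomials in $p^+$.

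A boson $X$ with complex momentum $k$ such that $k^+=0$ and $\bk^2=-M_X^2$ admits the polarization tensor $n\otimes\dots\otimes n$. We denote the amplitude for its absorption in the transition $a\to b$ at $p^+=1$ by
\begin{equation}\label{defV}
2\,\langle b,\lambda'|V_X(\bk)|a,\lambda\rangle .
\end{equation}
By invariance under null rotations, it does not depend on the transverse momentum of $a$. The matrix $V_X$ determines all on-shell cubic vertices of $X$. Indeed, powers of null vectors span the polarization tensors, and a generic configuration with such a polarization is brought to the form \eqref{defV} by a complex Lorentz transformation.

Since \eqref{defV} is a matrix element of a local Hermitian current, it is the restriction of a polynomial in $\bk$ with $V_X(\bk)^\dagger=V_X(-\bk)$ for real $\bk$. Covariance under transverse rotations then gives, at $\bk^2=-M_X^2$,
\begin{equation}\label{harm}
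V_X(\bk)=V_0+\sum_{\Delta>0}\left[k_L^\Delta V_\Delta+(-k_R)^\Delta V_\Delta^\dagger\right],
\end{equation}
where $k_{R,L}=k_x\pm ik_y$, the constant matrix $V_\Delta$ raises the helicity by $\Delta$, and $V_0=V_0^\dagger$. By (C), each of these matrices sends a basis state to a finite combination of basis states.

Consider now the elastic scattering of a boson $h$ of spin $S$ and mass $m\ge0$ on an arbitrary particle $a$. Let $p$ and $p'$ be the initial and final momenta of $a$, and let $k_1$ and $k_2$ be the momenta of $h$, both incoming. We take
\begin{equation}\label{kin}
\begin{gathered}
p^+=p'^+=1,\quad \bp=\br'-\bq/2,\quad \bp'=\br'+\bq/2,\\
k_1^-=-k_2^-=z,\quad \bk_{1,2}=\bq/2\pm\br ,
\end{gathered}
\end{equation}
with $\br\cdot\bq=\br'\cdot\bq=0$, the other components being fixed by the mass shell. The transfer $q=k_1+k_2$ is transverse, $t=-\bq^2$, and $s$ and $-u$ equal $2z+O(1)$. For $a$ we use the states defined above, and for $h$ the similar states with $n$ and $\nb$ interchanged.

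Let $z^N$ be the highest power of $z$ at $z\to\infty$ that occurs for some polarizations and generic $\bq,\br,\br'$, so that $A=4z^NF+O(z^{N-1})$. The coefficient $F$ has three properties.

First, it does not depend on $\br$ and $\br'$. The null rotation about $\nb$ with parameter $\mathbf b/z$, where $\mathbf b\cdot\bq=0$, preserves $q$, replaces $\br$ by $\br+\mathbf b$, and carries basis states of $h$ into basis states. It changes the momenta and wave functions of $a$ only by $O(1/z)$. Hence $F$ is the same at $\br$ and $\br+\mathbf b$. After a boost that moves the factor $z$ from $k_1^-$ to $p^+$, the same argument applies to $\br'$. We may therefore evaluate $F$ at $\br=\br'=0$.

Second, $F$ is a rational function of $\bq$, and if $A=o(E^\gamma)$, then
\begin{equation}\label{deg}
\deg F<\gamma-2N,
\end{equation}
where the degree is that of the numerator minus that of the denominator. To see this, let $\mathcal D$ be the product of the factors $(s-M^2)(u-M^2)(t-M^2)$ over the $\nu$ distinct exchanged masses. Then $\mathcal DA$ is a finite sum of monomials $z^jq_x^kq_y^l$. The scaling $z\to E^2z$, $\bq\to E\bq$ with generic real $\bq$ and $z>0$ is a physical high-energy limit, in which the angle tends to a point of $(0,\pi)$. Therefore $2j+k+l<\gamma+6\nu$ for every monomial. The coefficient of $z^{N+2\nu}$ in $\mathcal DA$ is a nonzero constant times $F\prod(t-M^2)$, and \eqref{deg} follows.

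Third, only particles of spin at least $N$ can produce poles of $F$. A boson $X$ exchanged in the $t$ channel has the transverse momentum $q$, so its polarization tensors can be chosen as eigenvectors of the boost in the $(n,\nb)$ plane. A tensor of weight $j$ contributes a term proportional to $z^j$ to the residue. The highest weight equals the spin and corresponds to $n\otimes\dots\otimes n$ at the vertex with $a$ and $\nb\otimes\dots\otimes\nb$ at the vertex with $h$. For spin two this product enters the polarization sum with coefficient one. All this holds also for massless $X$, whose two helicity states at $\bq^2=0$ are exactly these two tensors.

If $N$ exceeded $2S-2\ge S$, then $F$ would be a nonzero polynomial, while \eqref{deg} with $\gamma=4S-2$ would make its degree negative. Thus, allowing $F$ to vanish from now on, we have
\begin{gather}
A=4z^{2S-2}F(\bq)+O(z^{2S-3}),\qquad \deg F\le1,\label{regge}\\
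F=\sum_X\frac{U_X\,\langle V_X\rangle}{M_X^2-t}+P(\bq).\label{poles}
\end{gather}
Here $P$ is a polynomial, and $\langle\dots\rangle$ denotes the block of a matrix between the helicity states of $a$. The quantity $2z^2U_X$ is the vertex $hhX$ with the polarization $\nb\otimes\nb$ for $X$, so that $U_X$ is the $hh$ block of $V_X$ with $n$ and $\nb$ interchanged. In \eqref{poles} and below, \emph{sums over $X$ run over the spin-2 particles if $S=2$ and are absent if $S\ge3$}. If the amplitudes are $o(E^{4S-3})$, then $\deg F\le0$.

\section{\label{Sec3}Superconvergence and the conservation of helicity in cubic vertices}

The basis states of $h$ are built from the vectors $\varepsilon_i=\mathbf e_i+(k_i/k^-)\nb$ and $\varepsilon_0=k/m-(m/k^-)\nb$. For a transverse vector $\bxi$ with $\bxi^2=-m^2$ we define the null polarization vector
\begin{equation}\label{pol}
e(k,\bxi)=m\varepsilon_0-\xi_i\varepsilon_i=k-\bxi-\frac{m^2+\bxi\cdot\bk}{k^-}\,\nb .
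\end{equation}
For $m=0$ the term $m\varepsilon_0$ is read as the pure gauge term $k$. We give the two legs of $h$ the polarizations $e_1^{\otimes S}$ and $e_2^{\otimes S}$, where $e_1=e(k_1,\bxi)$, $e_2=e(k_2,\bet)$ and $\bet^2=-m^2$. Their components in the helicity basis do not depend on $z$ or $\bq$. Hence \eqref{regge} holds with a function $F(\bq;\bxi,\bet)$, which is a matrix in the helicities of $a$. We put
\begin{equation}
w=\bxi\cdot\bet,\qquad \sigma=(-1)^S,
\end{equation}
and denote by $|_*$ evaluation at $\bq=\bxi+\bet$.

Let us choose $\bq=\bxi+\bet$, $\br=(\bxi-\bet)/2$ and $\br'=0$ in \eqref{kin}, with $w$ generic. Then
\begin{equation}\label{shift}
\begin{gathered}
k_1=zn+\bxi,\quad k_2=-zn+\bet,\quad e_1=-e_2=zn,\\
s,u=m_a^2+w\pm2z,\qquad t=2m^2-2w .
\end{gathered}
\end{equation}
The amplitude $B(z)$ with both polarizations equal to $n^{\otimes S}$ is therefore $\sigma z^{-2S}A$, and
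\begin{equation}\label{Basym}
B=4\sigma z^{-2}F|_*+O(z^{-3}).
\end{equation}

The momenta are linear in $z$, and the wave functions in $B$ are constant. So $B$ is a rational function of $z$ with only the $s$- and $u$-channel poles. Since it vanishes at infinity, it is the sum of its pole terms:
\begin{multline}\label{Bpoles}
B=4\Big\langle V_h(\bet)\frac1{K-2z}V_h(\bxi)\Big\rangle\\
+4\Big\langle V_h(\bxi)\frac1{K+2z}V_h(\bet)\Big\rangle ,
\end{multline}
where $K=\mathcal M^2-m_a^2-w$ and $\mathcal M$ is the diagonal mass matrix. The absence of a term $1/z$ in \eqref{Basym} gives
\begin{equation}\label{comm}
\big\langle[V_h(\bxi),V_h(\bet)]\big\rangle=0 .
\end{equation}

By \eqref{harm}, the diagonal element of \eqref{comm} in a basis state $\psi=|a,\lambda\rangle$ is
\begin{multline}
\sum_{\Delta>0}(-1)^\Delta\left[(\xi_L\eta_R)^\Delta-(\xi_R\eta_L)^\Delta\right]\\
\times\left(\|V_\Delta^\dagger\psi\|^2-\|V_\Delta\psi\|^2\right)=0 .
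\end{multline}
The functions in square brackets are linearly independent. Indeed, $x=\xi_L\eta_R$ is a free variable and $\xi_R\eta_L=m^4/x$, where for $m=0$ we choose $\xi_R=\eta_L=0$. Consequently $\|V_\Delta\psi\|=\|V_\Delta^\dagger\psi\|$ for every basis state of every particle.

Suppose that $V_\Delta$ annihilates all states of helicity $\lambda$. Then so does $V_\Delta^\dagger$, and this means that $V_\Delta$ annihilates all states of helicity $\lambda-\Delta$. The supposition is true for all large $\lambda$, because the spins are bounded. By descending induction, $V_\Delta=0$ for all $\Delta>0$.

Thus, \emph{for every boson $h$ of spin $S$, massive or massless, $V_h$ is a constant Hermitian matrix that conserves helicity}. In particular, the numerators in \eqref{poles} do not depend on $\bq$, so that $\deg P\le1$. Comparing the terms $1/z^2$ in \eqref{Basym} and \eqref{Bpoles}, we also find
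\begin{equation}\label{value}
2\sigma F|_*=\big\langle V_h(w+m_a^2-\mathcal M^2)V_h\big\rangle .
\end{equation}

From now on let $m>0$. We write
\begin{equation}
\bxi=im(\cos\alpha,\sin\alpha),\quad \bet=im(\cos\beta,\sin\beta),
\end{equation}
so that $w=-m^2\cos(\alpha-\beta)$, and set $\dot\bxi=\partial_\alpha\bxi$, $\dot\bet=\partial_\beta\bet$. The $2S+1$ Fourier coefficients of $e_1^{\otimes S}$ in $\alpha$ are nonzero multiples of the helicity wave functions, and the same holds for $e_2^{\otimes S}$. The Fourier coefficients of $F$ are therefore nonzero multiples of its helicity matrix elements on the line of $h$. The elements that conserve helicity correspond to the harmonics $e^{i\lambda(\alpha-\beta)}$.

We shall need the derivative $\partial_\alpha F$ at fixed $\bq$. At fixed momenta, \eqref{pol} gives $\partial_\alpha e_1=-\dot\bxi$ at the point \eqref{shift}. Hence $\partial_\alpha A=-\sigma z^{2S-1}C(z)$, where $C$ is the amplitude in which the first leg has the constant symmetrized polarization $S\,n^{\otimes(S-1)}\otimes\dot\bxi$ and the second has $n^{\otimes S}$. By \eqref{regge},
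\begin{equation}\label{Casym}
C=-4\sigma z^{-1}\,\partial_\alpha F|_*+O(z^{-2}).
\end{equation}

Let $2W(\bp,\alpha)$ be the cubic vertex with this new polarization, absorbed by a particle with $p^+=1$ and transverse momentum $\bp$. The null rotation with parameter $\bp$ sends $\dot\bxi$ to $\dot\bxi+(\dot\bxi\cdot\bp)n$, whence
\begin{equation}\label{W}
W(\bp,\alpha)=W(0,\alpha)-S(\dot\bxi\cdot\bp)V_h .
\end{equation}
The function $C$ also vanishes at infinity, so that
\begin{multline}\label{Cpoles}
C=4\Big\langle V_h\frac1{K-2z}W(\bp,\alpha)\Big\rangle\\
+4\Big\langle W(\bp+\bet,\alpha)\frac1{K+2z}V_h\Big\rangle .
\end{multline}
We compare the terms $1/z$ in \eqref{Casym} and \eqref{Cpoles}, and repeat the argument for the second leg by exchanging $\bxi\leftrightarrow\bet$ and $z\to-z$. The result is
\begin{equation}\label{slope}
\begin{aligned}
2\sigma\,\partial_\alpha F|_*&=S(\partial_\alpha w)\langle V_h^2\rangle-R(\alpha),\\
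2\sigma\,\partial_\beta F|_*&=S(\partial_\beta w)\langle V_h^2\rangle-R(\beta),
\end{aligned}
\end{equation}
where $R(\alpha)=\langle[W(0,\alpha),V_h]\rangle$. The explicit form of $R$ will not be needed. By covariance under transverse rotations, an element of $R(\alpha)$ that changes the helicity by $\Delta$ is a constant times $e^{-i\Delta\alpha}$.

\section{\label{Sec4}Exchange of tensor bosons and the restrictions on the contact interaction}

We first determine the pole terms in \eqref{poles}, which are present only for $S=2$. Since $V_X$ conserves helicity, $U_X$ is a trigonometric polynomial in $\alpha-\beta$ of degree at most two. It is even by the Bose symmetry of the two legs of $h$, and is therefore a polynomial of degree at most two in $w$. Its coefficients are real linear combinations of the real numbers $\langle h,\lambda|V_X|h,\lambda\rangle$. With the polarizations \eqref{pol} the unit matrix corresponds to $(w-m^2)^2$, so the coefficient of $w^2$ in $U_X$ is
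\begin{equation}\label{defg}
g_{hX}=\langle h,2|V_X|h,2\rangle .
\end{equation}

At $\bq=\bxi+\bet$ we have
\begin{equation}
M_X^2-t=2(w-w_X),\qquad w_X=m^2-M_X^2/2 .
\end{equation}
The right-hand sides of \eqref{value} and \eqref{slope} have no poles in the complex $\alpha$ plane. On the other hand, both $1/(w-w_X)$ and $\partial_\alpha w/(w-w_X)$ have a pole at each zero of $w-w_X$, whether simple or double. It follows that the sum of $U_X(w)\langle V_X\rangle$ over the particles of a given mass $M$ vanishes at $w=w_X$ together with its derivative in $w$. In other words,
\begin{equation}\label{dev}
\sum_{M_X=M}\left[U_X(w)-g_{hX}(w-w_X)^2\right]\langle V_X\rangle=0 .
\end{equation}
Take $a=h$ and $w$ real. The square bracket is itself a real linear combination of the diagonal elements of $\langle V_X\rangle$, with the same coefficients for all terms of the sum. Hence the sum of the squares of the brackets vanishes, and
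\begin{equation}\label{U}
U_X=g_{hX}(w-w_X)^2 .
\end{equation}

This fixes the vertex. With all momenta incoming and polarization tensors $\epsilon_i\otimes\epsilon_i$, put
\begin{multline}
Y=(\epsilon_1\cdot\epsilon_2)(\epsilon_3\cdot p_1)+(\epsilon_2\cdot\epsilon_3)(\epsilon_1\cdot p_2)\\
+(\epsilon_3\cdot\epsilon_1)(\epsilon_2\cdot p_3).
\end{multline}
From \eqref{pol} one finds
\begin{gather*}
e_1\cdot e_2=t/2+m^2-w+(\bxi+\bet)\cdot\bq,\\
(e_1+e_2)\cdot q=t+(\bxi+\bet)\cdot\bq .
\end{gather*}
For the momenta $k_1,k_2,-q$ and the polarizations $e_1,e_2,\nb$ at $t=M_X^2$, this gives $Y=z(w_X-w)$. Comparison with \eqref{U} shows that the vertex $hhX$ equals $2g_{hX}Y^2$. This is the Einstein--Hilbert structure, which was selected under other assumptions in \cite{BH3,HJR}.

We may now evaluate the same vertex with $\epsilon_1=n$ and with helicity-2 states on the other two legs. Then $n\cdot\epsilon_2=n\cdot\epsilon_3=0$ and $Y^2=1$, so that
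\begin{equation}\label{cross}
\langle X,2|V_h|h,2\rangle=g_{hX}.
\end{equation}

Let us return to arbitrary $S\ge2$ and determine the polynomial $P$, which contains all the dependence of $F$ on the quartic vertices. We introduce two diagonal matrices in the helicities of $a$,
\begin{equation}\label{rhotau}
\begin{aligned}
\rho&=\langle V_h^2\rangle-\sum_Xg_{hX}\langle V_X\rangle,\\
\tau&=\langle V_h(m_a^2-\mathcal M^2)V_h\rangle+\sum_Xg_{hX}w_X\langle V_X\rangle,
\end{aligned}
\end{equation}
and denote their elements by $\rho_h(a,\lambda)$ and $\tau_h(a,\lambda)$. Since $\deg P\le1$, we can write
\begin{equation}
\tilde P\equiv2\sigma P=P_0(\alpha,\beta)+\bq\cdot\bL(\alpha,\beta).
\end{equation}
Subtracting the pole terms, given by \eqref{U}, from \eqref{value} and \eqref{slope}, we obtain
\begin{align}
\tilde P|_*&=w\rho+\tau,\label{P1}\\
\partial_\alpha\tilde P|_*&=S(\partial_\alpha w)\rho-R(\alpha),\label{P2}
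\end{align}
and the same with $\beta$ in place of $\alpha$. These are identities between trigonometric polynomials and hold for all $\alpha$ and $\beta$.

The total derivative of \eqref{P1} with respect to $\alpha$ reads $\partial_\alpha\tilde P|_*+\dot\bxi\cdot\bL=(\partial_\alpha w)\rho$. Since $\partial_\alpha w=\dot\bxi\cdot(\bxi+\bet)$, the vector $\bL'=\bL+(S-1)(\bxi+\bet)\rho$ satisfies
\begin{equation}\label{Lprime}
\dot\bxi\cdot\bL'=R(\alpha),\qquad \dot\bet\cdot\bL'=R(\beta).
\end{equation}
The vectors $\dot\bxi$ and $\dot\bet$ are generically independent, so these equations determine $\bL'$. We need two cases.

For the elements that conserve the helicity of $a$, the function $R$ is constant. At $\beta=\alpha+\pi$ we have $\dot\bet=-\dot\bxi$, so this constant is zero and $\bL'=0$. Using \eqref{P1} and $(\bxi+\bet)^2=2w-2m^2$, we find for these elements
\begin{multline}\label{Pdiag}
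\tilde P=(2S-1)w\rho+\tau-2(S-1)m^2\rho\\
-(S-1)\,\bq\cdot(\bxi+\bet)\,\rho .
\end{multline}

For the elements that change the helicity of $a$ by one unit, $R(\alpha)$ is proportional to $e^{\mp i\alpha}$ and can be written as $\dot\bxi\cdot\mathbf c$ with a constant vector $\mathbf c$. Since $\rho$ is diagonal, \eqref{Lprime} gives
\begin{equation}\label{Pflip}
\bL=\mathbf c .
\end{equation}
This does not depend on $\alpha$ and $\beta$. Such elements therefore have a term linear in $\bq$ only if both helicities of $h$ are zero.

If the amplitudes are $o(E^{4S-3})$, then $\bL=0$, and \eqref{Pdiag} gives at once
\begin{equation}\label{strong}
\rho_h(a,\lambda)=0\quad\text{for all }a\text{ and }\lambda .
\end{equation}

Without this stronger assumption, let $a=h'$ be a massive boson of spin $S$, possibly $h$ itself. A rotation by $\pi$ about a transverse axis, followed by a boost, maps the kinematics \eqref{kin} with $\br=\br'=0$ to itself with the roles of $h$ and $h'$ interchanged. Both descriptions thus give the same polynomial $P$, up to constant phases of its elements and an orthogonal transformation of $\bq$. We compare two sets of elements, in both of which $h'$ keeps a helicity $\lambda\ne0$.

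Let the helicity of $h$ change from $1$ to $0$. By \eqref{Pdiag}, the term linear in $\bq$ is a nonzero multiple of $\rho_h(h',\lambda)$. By \eqref{Pflip} with the roles interchanged, it vanishes. Hence
\begin{equation}\label{R1}
\rho_h(h',\lambda)=0\quad\text{for }\lambda\ne0 .
\end{equation}

Let $h$ keep the helicity $0$. By \eqref{Pdiag} and \eqref{R1}, this element is a nonzero multiple of $\tau_h(h',\lambda)$. With the roles interchanged, it is given by the harmonic of order $|\lambda|$ in $\alpha-\beta$ of \eqref{Pdiag}, now with $\rho=\rho_{h'}(h,0)$. The only such harmonics come from the term $(2S-1)w\rho$ and have order one. Therefore
\begin{gather}
\tau_h(h',2)=0,\label{R2}\\
\tau_h(h',1)=0\iff\rho_{h'}(h,0)=0 .\label{R3}
\end{gather}

\section{\label{Sec5}The infinite tower of tensor bosons and the sum rule for the gravitational constant}

We can now prove the theorem. Let $h$ satisfy (I) or (II), and let $J\ge S$ be the highest spin of a boson with a nonzero cubic vertex.

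Suppose that $J>S$, and let $H$ be such a boson of spin $J$. It is massive, since $J\ge3$. The amplitudes are $o(E^{4J-3})$, because $4S-2<4J-3$. The preceding sections therefore apply with $J$ in place of $S$, and \eqref{strong} gives $\|V_H|a,\lambda\rangle\|^2=0$ for all states. Then $H$ has no cubic vertices, which is a contradiction. Hence $J=S$, and the preceding sections apply to $h$.

Suppose next that $S\ge3$, or that $S=2$ and all $g_{hX}$ vanish. The sums over $X$ then drop out of \eqref{rhotau}, and
\begin{equation}
\rho_h(a,\lambda)=\|V_h|a,\lambda\rangle\|^2 .
\end{equation}
In case (II), relation \eqref{strong} gives $V_h=0$, contrary to the hypothesis. In case (I), relation \eqref{R1} with $h'=h$ gives $V_h|h,\lambda\rangle=0$ for $\lambda\ne0$. Then $\tau_h(h,1)=0$ by its definition, and \eqref{R3} gives $V_h|h,0\rangle=0$ as well. All vertices $hhX$ vanish, again contrary to the hypothesis. Thus $S=2$ and some $g_{hX}$ is nonzero.

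The state $V_h|h,2\rangle$ has helicity two and so consists of spin-2 particles only. By \eqref{cross} it equals $\sum_Xg_{hX}|X,2\rangle$. Together with \eqref{defg}, this turns \eqref{R2} with $h'=h$ into
\begin{equation}
\sum_Xg_{hX}^2\left[(m^2-M_X^2)+(m^2-M_X^2/2)\right]=0,
\end{equation}
which is the sum rule \eqref{sumrule}. Since its terms cannot all be negative, there is a spin-2 boson $h_1$ with $g_{hh_1}\ne0$ and $m_1^2\ge\frac43m^2$.

Finally, the relation $\rho_{h_1}(h,2)=0$ contained in \eqref{R1} gives
\begin{equation}
\sum_Xg_{h_1X}\,g_{hX}=\|V_{h_1}|h,2\rangle\|^2\ge g_{hh_1}^2>0 .
\end{equation}
Some vertex $h_1h_1X$ is therefore nonzero, even if there is no massless graviton, and $h_1$ itself satisfies (I). Repeating the argument, we obtain the infinite sequence $h_1,h_2,\dots$ This completes the proof.

Let the theory contain one massless graviton, which is needed for a long-range Newtonian force. Its coupling to the energy-momentum tensor has the strength $\sqrt{8\pi G_N}$, and the forward matrix element of this tensor is $2p^\mu p^\nu$. So, by \eqref{defV}, the graviton enters \eqref{sumrule} with $g^2=8\pi G_N$. In terms of the dimensionless charges $e_{hX}=g_{hX}M_X/\sqrt{8\pi}$ of the massive tensor bosons, we obtain
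\begin{equation}\label{GN}
G_N=\sum_{M_X>0}\left(\frac{3M_X^2}{4m^2}-1\right)\frac{e_{hX}^2}{M_X^2}.
\end{equation}
This holds for every massive tensor boson $h$ as soon as the elastic amplitudes grow more slowly than $E^6$. It resembles the relation $G_N=e_g^2/M_T^2$ of \cite{PP}, but $h$ itself enters with the negative weight $-1/4$. A positive $G_N$ can come only from tensor bosons heavier than $2m/\sqrt3$.

Relation \eqref{sumrule} coincides with the first of the three sum rules of \cite{BH3}, given as Eq.~(2.7a) in \cite{BBH}. What is new here is that it follows from any improvement on $E^6$, for arbitrary vertices and spins. We do not claim that the other consequences of $E^2$ growth found in \cite{BH3,MV,BBH} survive under this weaker condition.

Three known theories show that the result for $S=2$ is sharp. In ghost-free bigravity \cite{HR} the spectrum is finite and the fastest growth among the $2\to2$ amplitudes is $E^6$ \cite{BH2,HFH}, so the exponent in (I) cannot be raised.

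Five-dimensional gravity on a circle satisfies (A)--(C), has the growth $E^2$, and realizes the infinite tower. Two quanta of a real mode of mass $m$ couple to the graviton and to one tensor boson of mass $2m$, the latter with $g^2=4\pi G_N$, in agreement with \eqref{GN}.

Quadratic gravity has a finite spectrum and the growth $E^2$, but contains a ghost, so condition (B) cannot be dropped. Its couplings, given in \cite{BH2}, obey \eqref{sumrule} with the negative value $g_{hh}^2=-32\pi G_N$.

\section{Conclusion}

The analogy between the weak and the gravitational interactions thus does not extend to the mechanism that restores unitarity. In a local ghost-free theory in a flat 4D space-time with finitely many particles, a massive boson of spin $S\ge2$ with any cubic vertex leads to a growth of at least $E^{4S-3}$. If the boson gravitates, or has any other vertex $hhX$, the growth is at least $E^{4S-2}$. For tensor bosons no finite addition to the spectrum improves on the $E^6$ of ghost-free massive gravity, and in particular no finite ghost-free completion of the scheme of \cite{PP} has bounded tree amplitudes. For $S\ge3$ even the infinite towers allowed by (C) do not help.

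The theorem fixes the exponent at energies above all the masses exchanged in a given process, but does not bound the coefficient. If this coefficient has the natural size $G_N/m^{4S-4}$, unitarity is lost at the scale $\Lambda_{2S-1}$. Spectra of unbounded spin, as in string theory, and amplitudes with infinitely many poles lie outside our assumptions.

\end{document}
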